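\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\RTL}{\mathbb R\times\mathbb T_L}
\newcommand{\LL}{\mathcal L}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{An elementary proof of the transverse instability for the nonlinear Schr\"odinger equation with a linear potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yamazaki determined, for every period $L$, whether the small line standing waves of the nonlinear Schr\"odinger equation with a linear potential on $\RTL$ are orbitally stable. We give a short proof of his theorems which uses neither semigroup estimates nor the symmetry breaking bifurcation. Above the critical period, the instability follows from a logarithmic convexity argument. At the critical period, the problem reduces to the sign of one quadratic form, and an explicit test function treats all exponents $p\ge(9+\sqrt{57})/4$, including the endpoint. The proof also removes the restriction $p\ge2$ at the critical period.
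\end{abstract}

\section{Introduction}

Let $p>1$, $L>0$ and $\T_L=\R/2\pi L\mathbb Z$. This paper is concerned with the equation
\begin{equation}\label{NLS}
i\partial_tu=-\Delta u+V(x)u-|u|^{p-1}u,\qquad (t,x,y)\in\R\times\RTL,
\end{equation}
where the real potential $V$ has the following properties.
\begin{itemize}
\item[(V1)] $|V(x)|\le Ce^{-\alpha|x|}$ for some $C,\alpha>0$.
\item[(V2)] The bottom of the spectrum of $-\partial_x^2+V$ is an eigenvalue $-\lambda_*<0$.
\end{itemize}
We write $\psi_*$ for the corresponding positive eigenfunction with $\norm{\psi_*}_{L^2(\R)}=1$.

We use the same local Cauchy theory as \cite{Y} (see \cite{GV,TT}). Each datum in $H^1(\RTL)$ has a unique maximal solution $u\in C([0,T),H^1)\cap C^1([0,T),H^{-1})$, and $T=\infty$ if $\norm{u(t)}_{H^1}$ stays bounded. The solution conserves the $L^2$-norm and the energy
\[
\int_{\RTL}\Bigl(\frac12|\nabla u|^2+\frac12V|u|^2-\frac1{p+1}|u|^{p+1}\Bigr)dxdy .
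\]

The standing waves under consideration were constructed by Rose and Weinstein.

\begin{proposition}[\cite{RW}]\label{RW}
For $\omega>\lambda_*$ close to $\lambda_*$, the equation $-\varphi''+(V+\omega)\varphi-|\varphi|^{p-1}\varphi=0$ has a real solution $\varphi_\omega\in H^2(\R)$ such that
\[
(\omega-\lambda_*)^{-\frac1{p-1}}\varphi_\omega\to\norm{\psi_*}_{L^{p+1}(\R)}^{-\frac{p+1}{p-1}}\psi_*\quad\text{in }H^2(\R)\text{ as }\omega\downarrow\lambda_*.
\]
\end{proposition}

We identify functions of $x$ with functions on $\RTL$ independent of $y$. Then $e^{i\omega t}\varphi_\omega$ solves \eqref{NLS} and is called the line standing wave. Let $-\lambda_\omega$ be the lowest eigenvalue of $-\partial_x^2+V+\omega-p|\varphi_\omega|^{p-1}$ on $L^2(\R)$. It is negative by Lemma \ref{spec} below.

\begin{definition}
The line standing wave is \emph{stable} if for each $\varepsilon>0$ there is $\delta>0$ such that every solution of \eqref{NLS} with $\norm{u(0)-\varphi_\omega}_{H^1}<\delta$ exists for all $t\ge0$ and satisfies
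\[
\sup_{t\ge0}\inf_{\theta\in\R}\norm{u(t)-e^{i\theta}\varphi_\omega}_{H^1}<\varepsilon .
\]
It is \emph{unstable} if it is not stable.
\end{definition}

Translations in $y$ fix $\varphi_\omega$, so they need not appear in this definition.

For the cubic equation with $V=0$, Rousset and Tzvetkov \cite{RT1,RT2} proved the transverse instability by means of high order approximate solutions. Yamazaki treated nonsmooth nonlinearities in \cite{Y1}, the critical period for $V=0$ in \cite{Y2}, and the equation \eqref{NLS} in \cite{Y}. For $V=0$, Akahori, Bahri, Ibrahim and Kikuchi \cite{ABIK} extended the underlying bifurcation result to all $p>1$. Recently, Kikuchi, Shakarov and Tomioka \cite{KST} studied a delta potential on a strip. Like \cite{Y}, they derive the nonlinear instability from the linear one through a spectral mapping theorem, following Georgiev and Ohta \cite{GO}, and they analyze the critical width by the Lyapunov--Schmidt reduction.

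We prove the two main theorems of \cite{Y}. The first one identifies the critical period.

\begin{theorem}\label{T1}
Let $p>1$. There is $\omega_{*,0}>\lambda_*$ such that, whenever $\lambda_*<\omega<\omega_{*,0}$, the line standing wave $e^{i\omega t}\varphi_\omega$ is
\begin{itemize}
\item[\rm(i)] stable for $0<L<\lambda_\omega^{-1/2}$;
\item[\rm(ii)] unstable for $L>\lambda_\omega^{-1/2}$.
\end{itemize}
\end{theorem}

The second one decides the critical case. In \cite{Y} it is stated for $p\ge2$.

\begin{theorem}\label{T2}
Let $p>1$ and $p_*=(9+\sqrt{57})/4$. There is $\omega_p>\lambda_*$ such that, whenever $\lambda_*<\omega<\omega_p$ and $L=\lambda_\omega^{-1/2}$, the line standing wave $e^{i\omega t}\varphi_\omega$ is
\begin{itemize}
\item[\rm(i)] stable for $p<p_*$;
\item[\rm(ii)] unstable for $p\ge p_*$.
\end{itemize}
\end{theorem}

The proof of Theorem \ref{T1} (ii) in \cite{Y} constructs an unstable eigenvalue, bounds the linearized semigroup and estimates the Duhamel formula. We replace these steps by a differential inequality for one quadratic quantity, whose logarithm is convex in time up to an integrable error. Logarithmic convexity and the related concavity method are classical for second order equations; see Knops and Payne \cite{KP} and Levine \cite{Le}. The Lyapunov functional criterion of Ohta \cite{O} also avoids the linearized flow, but it requires coercivity off a single negative direction. Our argument allows any number of negative and null directions.

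The proof of Theorem \ref{T2} in \cite{Y} constructs the bifurcating branch and expands the variation of its $L^2$-norm to two orders in $\omega-\lambda_*$, the second order being needed for $p=p_*$. We expand the action directly to the fourth order. Such expansions were used by Kawahara and Ohta \cite{KO} for a cubic system, and by Frank \cite{F} and Frank and Peteranderl \cite{FP} for degenerate Sobolev type inequalities. Our functional for the instability is of the type used in \cite{GSS,M,O,KO,Y}. Two observations make the argument short. First, the functional need not be built on the bifurcating branch: any curve of fixed mass along which the action decreases at the fourth order will do. Second, there is an explicit curve whose fourth order coefficient can be computed exactly, without expansion in $\omega$. This is the identity \eqref{exact}, and it shows at once that $p=p_*$ is on the unstable side.

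Apart from textbook facts, we use only Proposition \ref{RW} and the Cauchy theory. Section 2 collects the estimates for the linearized operator and the equation for the perturbation. Theorem \ref{T1} is proved in Section 3, and Theorem \ref{T2} in Section 4.

\section{Preliminaries}

We first fix a normalization. Dividing $u$ by $\norm{\varphi_\omega}_{L^2(\R)}$, we replace the nonlinear term of \eqref{NLS} by $\mu|u|^{p-1}u$ and the profile by $\varphi$, where
\[
\mu=\norm{\varphi_\omega}_{L^2(\R)}^{p-1},\qquad \varphi=\varphi_\omega/\norm{\varphi_\omega}_{L^2(\R)} .
\]
This does not affect the stability. By Proposition \ref{RW}, $\mu\to0$ and $\varphi\to\psi_*$ in $H^1(\R)$ as $\omega\downarrow\lambda_*$.

On $\RTL$ we integrate against $dxdy/(2\pi L)$, so that a function of $x$ has the same norms on $\R$ and on $\RTL$. We write $\norm\cdot$ for the $L^2$-norm and $\ip{u,v}=\re\int u\bar v$, also for the pairing of $H^{-1}$ and $H^1$. Orthogonality always refers to $\ip{\cdot,\cdot}$. Put $k=1/L$, $\lambda=\lambda_\omega$ and
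\[
q=(p-1)\mu|\varphi|^{p-1},\qquad L^-=-\partial_x^2+V+\omega-\mu|\varphi|^{p-1},\qquad L^+=L^--q .
\]
Then $L^-\varphi=0$, and $-\lambda$ is the bottom of the spectrum of $L^+$.

\begin{lemma}\label{spec}
There are $\omega_{*,0}>\lambda_*$ and $\gamma>0$ such that the following holds for $\lambda_*<\omega<\omega_{*,0}$. We have $\varphi>0$, $L^-\ge0$ and $\lambda>0$, and there is $\psi>0$ with $L^+\psi=-\lambda\psi$ and $\norm\psi=1$. If a real $f\in H^1(\R)$ is orthogonal to $\varphi$ or to $\psi$, then
\begin{equation}\label{gap}
\ip{L^\pm f,f}\ge\gamma\norm f_{H^1}^2 .
\end{equation}
Moreover, $\lambda\to0$ and $\psi\to\psi_*$ in $H^1(\R)$ as $\omega\downarrow\lambda_*$.
\end{lemma}

\begin{proof}
Zero is a simple isolated eigenvalue of $H=-\partial_x^2+V+\lambda_*\ge0$. Hence, for some $\gamma>0$,
\begin{equation}\label{H}
\ip{Hf,f}+\ip{f,\psi_*}^2\ge2\gamma\norm f_{H^1}^2,\qquad f\in H^1(\R,\R).
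\end{equation}
The functions $L^\pm-H$ tend to zero uniformly as $\omega\downarrow\lambda_*$. Therefore \eqref{gap} holds for all $f\perp e$, provided that $\norm{e-\psi_*}$ and $\omega-\lambda_*$ are small.

Taking $e=\varphi$, we see that $L^-\ge0$ and that $\varphi$ is its ground state. Thus $\varphi$ has no zero, and it is positive because it is close to $\psi_*$. Next, $L^+\ge-\norm q_{L^\infty}$, $\ip{L^+\varphi,\varphi}<0$, and the essential spectrum of $L^+$ is $[\omega,\infty)$. So $0<\lambda\le\norm q_{L^\infty}\to0$, and $L^+$ has a positive ground state $\psi$. Since $\ip{H\psi,\psi}\to0$, \eqref{H} shows that $\psi-\ip{\psi,\psi_*}\psi_*\to0$ in $H^1$. Hence $\psi\to\psi_*$, and we may also take $e=\psi$.
\end{proof}

From now on $\lambda_*<\omega<\omega_{*,0}$. Unless otherwise stated, constants may depend on $\omega$ and $L$. The action
\[
S(u)=\frac12\ip{(-\Delta+V+\omega)u,u}-\frac\mu{p+1}\int|u|^{p+1}
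\]
is conserved, and $S'(\varphi)=0$. For real $f$ and $g$, the operator $\LL=S''(\varphi)$ is given by
\[
\LL(f+ig)=\mathbb L^+f+i\mathbb L^-g,\qquad \mathbb L^\pm=L^\pm-\partial_y^2 .
\]
The function $\xi=\psi\cos ky$ satisfies $\LL\xi=(k^2-\lambda)\xi$ and $\norm\xi^2=1/2$. Let
\[
Z=\{z\in H^1(\RTL): z\perp\varphi,\ i\varphi,\ \psi\cos ky,\ \psi\sin ky\}.
\]

\begin{lemma}\label{coer}
The inequality $\ip{\LL z,z}\ge c\norm z_{H^1}^2$ holds with some $c>0$ in each of the following cases:
\begin{itemize}
\item[\rm(i)] $k>0$ is arbitrary, $z$ is purely imaginary and $z\perp i\varphi$;
\item[\rm(ii)] $k^2>\lambda$ and $z\perp\varphi,i\varphi$;
\item[\rm(iii)] $k^2=\lambda$ and $z\in Z$.
\end{itemize}
\end{lemma}

\begin{proof}
On the coefficients of $\cos nky$ and $\sin nky$, the operator $\mathbb L^\pm$ acts as $L^\pm+n^2k^2$. For $n=0$ we use \eqref{gap}. For $n\ge1$ we use $L^-\ge0$ and $L^+\ge-\lambda$, except for the real part of the mode $n=1$ in case (iii), where \eqref{gap} applies again. This gives $\ip{\LL z,z}\ge c\norm z^2$. We conclude by combining it with $\ip{\LL z,z}\ge\norm z_{H^1}^2-C\norm z^2$.
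\end{proof}

Let $\sigma=\min\{1,p-1\}$. If $\phi$ is bounded, the first order Taylor remainder of $|\phi+v|^{p-1}(\phi+v)$ is at most $C(|v|^{1+\sigma}+|v|^p)$ pointwise. By the Sobolev embedding, for $\phi\in H^1\cap L^\infty$ and $\norm v_{H^1}\le1$ we obtain
\begin{align}
\norm{S'(\phi+v)-S'(\phi)-S''(\phi)v}&\le C\norm v_{H^1}^{1+\sigma},\label{Ta1}\\
\bigl|S(\phi+v)-S(\phi)-\ip{S'(\phi),v}-\tfrac12\ip{S''(\phi)v,v}\bigr|&\le C\norm v_{H^1}^{2+\sigma},\label{Ta2}
\end{align}
with $C$ uniform for $\phi$ in bounded subsets of $L^\infty$.

Next we remove the phase. Let $d(u)=\inf_\theta\norm{u-e^{i\theta}\varphi}_{H^1}$. When $d(u)$ is small, we set
\[
\theta=\arg\int u\varphi,\qquad U=e^{-i\theta}u .
\]
Then $U\perp i\varphi$. The angle $\theta$ differs by $O(d(u))$ from one attaining the infimum, so
\[
d(u)\le\norm{U-\varphi}_{H^1}\le Cd(u).
\]
If $u(t)$ is a solution with $d(u(t))$ small, then $\theta$ is $C^1$ in $t$, and with $\beta=\theta'-\omega$ we have
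\begin{equation}\label{eq}
i\partial_tU=S'(U)+\beta U,\qquad |\beta|\le C\norm{U-\varphi}_{H^1}.
\end{equation}
Indeed, differentiating $\ip{U,i\varphi}=0$ gives $\beta\ip{U,\varphi}=-\ip{S'(U),\varphi}$.

Both stability statements rest on the standard Lyapunov argument (see \cite{GSS,W}).

\begin{lemma}\label{lyap}
Suppose that $S(u)-S(\varphi)\ge c\,d(u)^4$ with some $c>0$ whenever $\norm u=1$ and $d(u)$ is small. Then $e^{i\omega t}\varphi$ is stable.
\end{lemma}

\begin{proof}
We apply the hypothesis to $u/\norm u$. Since $S$ is Lipschitz on bounded sets, there is $d_0>0$ such that
\[
d(u)^4\le C\bigl(|S(u)-S(\varphi)|+|\norm u-1|\bigr)\qquad\text{if }d(u)\le d_0 .
\]
The right-hand side is conserved, and it tends to zero as $u(0)\to\varphi$ in $H^1$. By continuity, $d(u(t))$ never reaches $d_0$ if $u(0)$ is close to $\varphi$. Hence the solution is global and the estimate holds for all $t\ge0$.
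\end{proof}

\section{Proof of Theorem \ref{T1}}

If $\norm u=1$ and $d(u)$ is small, then $v=U-\varphi$ satisfies
\begin{equation}\label{mass}
\ip{v,i\varphi}=0,\qquad \ip{v,\varphi}=-\tfrac12\norm v^2 .
\end{equation}

\subsection{Proof of (i) of Theorem \ref{T1}}

Here $k^2>\lambda$. By \eqref{mass}, Lemma \ref{coer} (ii) applies to $z=v+\frac12\norm v^2\varphi$. Then \eqref{Ta2} gives $S(u)-S(\varphi)\ge c\norm v_{H^1}^2\ge c\,d(u)^2$ for small $d(u)$, and Lemma \ref{lyap} yields the stability.\qed

\subsection{Proof of (ii) of Theorem \ref{T1}}

Here $k^2<\lambda$, so $\ip{\LL\xi,\xi}<0$. Fix $\tau>0$ so small that $\chi=(1+i\tau)\xi$ also satisfies $\ip{\LL\chi,\chi}<0$. For small $\delta>0$, let $u$ be the solution with
\[
u(0)=(1-\delta^2\norm\chi^2)^{1/2}\varphi+\delta\chi .
\]
Then $\norm u=1$, and $S(u)<S(\varphi)$ by \eqref{Ta2}. Suppose that the standing wave is stable. Then $u$ is global, and $v=U-\varphi$ satisfies $\sup_{t\ge0}\norm{v(t)}_{H^1}\to0$ as $\delta\to0$. The constants below are independent of $t$ and $\delta$.

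On real functions, let $K=\mathbb L^-+\ip{\cdot,\varphi}\varphi$. By Lemma \ref{coer} (i), $\ip{Kf,f}$ is equivalent to $\norm f_{H^1}^2$. So $K:H^1\to H^{-1}$ is an isomorphism, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\ip{f_1,f_2}^2\le\ip{K^{-1}f_1,f_1}\ip{Kf_2,f_2}.
\end{equation}
We write $v=f+ig$ with $f,g$ real, and define
\[
I(t)=\ip{K^{-1}f,f},\qquad B(t)=\ip{f,g}.
\]
These functions are $C^1$ because $v\in C(H^1)\cap C^1(H^{-1})$.

We first compare $I$ with $\norm v_{H^1}^2$. Since $g\perp\varphi$, we have $Kg=\mathbb L^-g$. Thus $S(u)<S(\varphi)$ and \eqref{Ta2} imply
\begin{equation}\label{en}
\ip{\mathbb L^+f,f}+\ip{Kg,g}\le C\norm v_{H^1}^{2+\sigma}.
\end{equation}
As $K-\mathbb L^+$ is bounded on $L^2$ and $v$ is small, \eqref{en} and \eqref{CS} give
$\norm v_{H^1}^2\le C\norm f^2\le CI^{1/2}\norm f_{H^1}$. Also $v\ne0$, because $S(u)<S(\varphi)$. Hence
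\begin{equation}\label{comp}
0<c\norm v_{H^1}^2\le I\le C\norm v_{H^1}^2 .
\end{equation}

Put $Y=I^{\sigma/2}$. By \eqref{eq} and \eqref{Ta1},
\[
\partial_tf=Kg+R_1,\qquad \partial_tg=-\mathbb L^+f-\beta\varphi+R_2,\qquad \norm{R_1}+\norm{R_2}\le C\norm v_{H^1}^{1+\sigma}.
\]
By \eqref{mass}, $\beta\ip{\varphi,f}=O(\norm v_{H^1}^3)$. Using \eqref{comp}, and then \eqref{en} and \eqref{CS}, we obtain
\begin{align*}
I'&=2B+O(IY),\\
B'&=\ip{Kg,g}-\ip{\mathbb L^+f,f}+O(IY)\ge2\ip{Kg,g}-CIY\ge\frac{2B^2}I-CIY .
\end{align*}
The quotient $m=B/I$ is bounded by \eqref{comp}. In $m'=B'/I-mI'/I$ the terms $2m^2$ cancel, and so
\begin{equation}\label{ode}
m'\ge-CY,\qquad Y'\ge(\sigma m-CY)Y .
\end{equation}

As $\delta\to0$, we have $\sup_tY\to0$ and $m(0)\to\tau\norm\xi^2/\ip{K^{-1}\xi,\xi}=:2m_0>0$. Let $\delta$ be small. On any interval $[0,t]$ where $m\ge m_0$, \eqref{ode} gives $Y'\ge\frac12\sigma m_0Y$, and therefore
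\[
m(t)\ge m(0)-C\int_0^tY\ge m(0)-\frac{2C}{\sigma m_0}Y(t)>m_0 .
\]
By continuity, $m>m_0$ for all $t\ge0$. Hence $Y(t)\ge Y(0)e^{\sigma m_0t/2}$ with $Y(0)>0$, which contradicts the boundedness of $Y$.\qed

\section{Proof of Theorem \ref{T2}}

Throughout this section $k^2=\lambda$, so that $\LL\xi=0$. We set
\[
h=\frac\psi\varphi,\qquad \eta=\varphi h^2,\qquad X=\int_\R q\eta^2dx,\qquad D=\int_\R\varphi^2h^2(h')^2dx .
\]
The next lemma contains all that we need about these quantities.

\begin{lemma}\label{ratio}
If $\omega$ is close to $\lambda_*$, then $0<h\le2$, $\eta\in H^1(\R)$, $D>0$, and
\begin{equation}\label{id}
\ip{L^+\eta,\eta}=4D-X,\qquad \lambda\norm\eta^2=X-3D .
\end{equation}
As $\omega\downarrow\lambda_*$, we have $\norm{q\eta}=O(\lambda)$, $\ip{q\eta,\psi}/\lambda\to1$ and $X/\lambda\to1$.
\end{lemma}

\begin{proof}
Pairing $L^+\varphi=-q\varphi$ with $\psi$ gives $\lambda\ip{\varphi,\psi}=\ip{q\varphi,\psi}$. Since $\varphi,\psi\to\psi_*$ in $H^1(\R)$, it follows that
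\[
\frac q\lambda\to q_*:=\frac{\psi_*^{p-1}}{\int\psi_*^{p+1}}\quad\text{uniformly on }\R .
\]
So there is $R$, independent of $\omega$ close to $\lambda_*$, such that $q<\lambda$ for $|x|\ge R$. The Wronskian $W=\varphi\psi'-\varphi'\psi=\varphi^2h'$ vanishes at $\pm\infty$ and satisfies
\begin{equation}\label{wr}
W'=(\lambda-q)\varphi^2h .
\end{equation}
Hence $h'<0$ on $[R,\infty)$ and $h'>0$ on $(-\infty,-R]$. Thus $D>0$, and $h$ attains its maximum in $[-R,R]$. As $h\to1$ locally uniformly, $h\le2$ for $\omega$ close to $\lambda_*$. The limits now follow by dominated convergence from $q\eta=qh\psi$, $X=\int qh^2\psi^2$ and $\int q_*\psi_*^2=1$.

For $j\ge1$ we have $\varphi h^j\in H^1(\R)$, since $(\varphi h^j)'=jh^{j-1}\psi'-(j-1)h^j\varphi'$. Therefore
\[
\ip{L^-\eta,\eta}=\ip{L^-\eta,\eta}-\ip{L^-\varphi,\varphi h^4}=\int\bigl((\eta')^2-\varphi'(\varphi h^4)'\bigr)=4D,
\]
which is the first identity. For the second one, multiply \eqref{wr} by $h^3$ and integrate by parts.
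\end{proof}

We assume from now on that $\omega$ is as in Lemma \ref{ratio}. Define
\[
G=\frac{pq\xi^2}{2\varphi}=\frac p4q\eta(1+\cos2ky),\qquad
\nu=\frac{p(p-2)}{24}\int\frac{q\xi^4}{\varphi^2}=\frac{p(p-2)}{64}X .
\]
The behavior of the action on the sphere $\norm u=1$ is governed by the quadratic form
\[
F(s,w)=\tfrac12\ip{\LL w,w}-s\ip{G,w}-\nu s^2
\]
on the linear space $\mathcal M=\{(s,w)\in\R\times H^1(\RTL): w+\frac s4\varphi\in Z\}$.

\begin{lemma}\label{expand}
Let $\norm U=1$ and $U\perp i\varphi,\ \psi\sin ky$. Let $z$ be the orthogonal projection of $U$ onto $Z$, and put
\[
a=2\ip{U,\xi},\qquad w=z-\tfrac14a^2\varphi,\qquad \rho=a^2+\norm w_{H^1}.
\]
Then $(a^2,w)\in\mathcal M$, and as $U\to\varphi$ in $H^1$,
\begin{align}
U&=\varphi+a\xi+w+O(\rho^2)\quad\text{in }H^1,\label{e1}\\
S(U)-S(\varphi)&=F(a^2,w)+o(\rho^2).\label{e2}
\end{align}
If $p\ge2$, then also
\begin{align}
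S'(U)&=\LL w-a^2G+O(|a|\rho+\rho^2)\quad\text{in }H^{-1},\label{e3}\\
\ip{S'(U),\xi}&=-2a\ip{G,w}-4\nu a^3+O(\rho^2).\label{e4}
\end{align}
\end{lemma}

\begin{proof}
We have $U=b\varphi+a\xi+z$ with $b^2=1-\frac12a^2-\norm z^2$ and $b$ close to $1$. Hence $b=1-\frac14a^2+O(\rho^2)$, which is \eqref{e1}.

Since $|\xi|\le2\varphi$, every power of $1+a\xi/\varphi$ has a Taylor expansion in $a$ which is uniform in $(x,y)$. Using $\LL\xi=0$, we get for all $p>1$, with remainders in $L^2$,
\begin{align*}
S'(\varphi+a\xi)&=-a^2G-\frac{p(p-2)}6a^3\frac{q\xi^3}{\varphi^2}+O(a^4),\\
S''(\varphi+a\xi)v&=\LL v-a\frac{q\xi}\varphi(p\re v+i\im v)+O(a^2\norm v).
\end{align*}
As $\ip{G,\xi}=0$, the first line gives $\ip{S'(\varphi+a\xi),\xi}=-4\nu a^3+O(a^4)$, and hence $S(\varphi+a\xi)=S(\varphi)-\nu a^4+O(|a|^5)$. Now take $\phi=\varphi+a\xi$ and $v=U-\phi=w+O(\rho^2)$. Then \eqref{Ta2} gives \eqref{e2}, and \eqref{Ta1} with $\sigma=1$ gives \eqref{e3} and \eqref{e4}.
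\end{proof}

We now determine the sign of $F$. Let
\[
\Gamma=\frac{-4p^2+18p-6}{192}.
\]
For $p>1$, we have $\Gamma>0$ if and only if $p<p_*$. Note also that $p_*>4$.

\begin{lemma}\label{sign}
\begin{itemize}
\item[\rm(i)] If $1<p<p_*$ and $\omega$ is close to $\lambda_*$, there is $c>0$ such that $F(s,w)\ge c(s^2+\norm w_{H^1}^2)$ on $\mathcal M$.
\item[\rm(ii)] The function $\zeta=\eta\bigl(-\frac14+\frac p{12}\cos2ky\bigr)$ satisfies $(1,\zeta)\in\mathcal M$ and
\begin{equation}\label{exact}
F(1,\zeta)=\Gamma X-\frac{p^2-9}{72}D .
\end{equation}
In particular, $F(1,\zeta)<0$ if $p\ge p_*$.
\end{itemize}
\end{lemma}

\begin{proof}
For real $w_0,w_2\in H^1(\R)$, integration in $y$ gives
\begin{equation}\label{red}
\begin{split}
F(s,w_0+w_2\cos2ky)={}&\frac12\ip{L^+w_0,w_0}+\frac14\ip{(L^++4\lambda)w_2,w_2}\\
&-\frac{ps}4\Bigl\langle q\eta,w_0+\frac{w_2}2\Bigr\rangle-\frac{p(p-2)}{64}Xs^2 .
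\end{split}
\end{equation}

We begin with (ii). Since $\ip{\eta,\varphi}=\norm\psi^2=1$, we have $(1,\zeta)\in\mathcal M$. By \eqref{id} and \eqref{red},
\[
F(1,\zeta)=\frac{4D-X}{32}+\frac{p^2(3X-8D)}{576}-\frac p4\Bigl(\frac p{24}-\frac14\Bigr)X-\frac{p(p-2)}{64}X .
\]
Collecting the terms in $X$ and $D$ gives \eqref{exact}.

To prove (i), let $(s,w)\in\mathcal M$. Write $w=w_0+w_2\cos2ky+r$, where $w_0$ and $w_2$ are the coefficients of $1$ and $\cos2ky$ in the Fourier series of $\re w$. Then $r\in Z$, $\ip{w_0,\varphi}=-s/4$, and
\[
F(s,w)=F(s,w_0+w_2\cos2ky)+\tfrac12\ip{\LL r,r}.
\]
By Lemma \ref{coer} (iii), it suffices to show that \eqref{red} is coercive under the condition $\ip{w_0,\varphi}=-s/4$. Write $w_j=c_j\psi+r_j$ with $r_j\perp\psi$, and put
\[
\varrho^2=\norm{r_0}_{H^1}^2+\norm{r_2}_{H^1}^2,\qquad N^2=s^2+c_0^2+c_2^2+\varrho^2 .
\]
In the rest of this proof, $C$ is independent of $\omega$, and $o(\cdot)$ refers to $\omega\downarrow\lambda_*$. Since $\norm{\psi-\varphi}\to0$, we have $c_0=-s/4+o(N)$. By \eqref{gap} and Lemma \ref{ratio}, the expression \eqref{red} divided by $\lambda$ is at least
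\begin{align*}
&-\frac{c_0^2}2+\frac{3c_2^2}4-\frac{ps}4\Bigl(c_0+\frac{c_2}2\Bigr)-\frac{p(p-2)}{64}s^2+\frac\gamma{4\lambda}\varrho^2-C|s|\varrho+o(N^2)\\
&\qquad=\Gamma s^2+\frac34\Bigl(c_2-\frac{ps}{12}\Bigr)^2+\frac\gamma{4\lambda}\varrho^2-C|s|\varrho+o(N^2).
\end{align*}
As $\Gamma>0$ and $\lambda\to0$, this is bounded below by a positive multiple of $N^2$ when $\omega$ is close to $\lambda_*$.
\end{proof}

We choose $\omega_p$ so that Lemmas \ref{ratio} and \ref{sign} hold for $\lambda_*<\omega<\omega_p$, and we fix such an $\omega$.

\subsection{Proof of (i) of Theorem \ref{T2}}

Let $\norm u=1$ with $d(u)$ small. After a translation in $y$, which changes neither $S(u)$ nor $d(u)$, we may assume that $U\perp\psi\sin ky$. By \eqref{e2} and Lemma \ref{sign} (i), $S(u)-S(\varphi)\ge c\rho^2$. By \eqref{e1}, $d(u)\le C\rho^{1/2}$. Hence Lemma \ref{lyap} applies.\qed

\subsection{Proof of (ii) of Theorem \ref{T2}}

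Put $\kappa=-F(1,\zeta)>0$. For small $\delta>0$, let $u$ be the solution with
\[
u(0)=b\varphi+\delta\xi+\delta^2\bigl(\zeta+\tfrac14\varphi\bigr),
\]
where $b>0$ is chosen so that $\norm{u(0)}=1$. Suppose that the standing wave is stable. Then $u$ is global and $\sup_{t\ge0}\norm{U(t)-\varphi}_{H^1}\to0$ as $\delta\to0$. By uniqueness, $u(t)$ is even in $y$. So Lemma \ref{expand} applies to $U(t)$ and defines $a(t)$, $w(t)$ and $\rho(t)$. All estimates below are uniform in $t\ge0$, and $o(\cdot)$ refers to $\delta\to0$.

At $t=0$ we have $a=\delta$ and $w=\delta^2\zeta$. Hence, by \eqref{e2} and the conservation of $S$,
\begin{equation}\label{below}
F(a^2,w)+o(\rho^2)=S(u)-S(\varphi)=-\kappa\delta^4+o(\delta^4)<0 .
\end{equation}
Since $w+\frac14a^2\varphi\in Z$, Lemma \ref{coer} (iii) gives $F(a^2,w)\ge c\norm w_{H^1}^2-Ca^4$. Together with \eqref{below}, this implies first $\rho\le Ca^2$, and then $\delta^4\le Ca^4$. As $a$ is continuous and $a(0)>0$, we conclude that
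\begin{equation}\label{apriori}
\rho\le Ca^2,\qquad a\ge c\delta\qquad\text{for all }t\ge0 .
\end{equation}

Consider the bounded $C^1$ function
\[
A(t)=\ip{\im U,\xi+2a\zeta}.
\]
By \eqref{eq},
\[
A'=-\ip{S'(U),\xi+2a\zeta}-\beta\ip{U,\xi+2a\zeta}+2a'\ip{\im U,\zeta}.
\]
The last two terms are $O(a^4)$. Indeed, \eqref{e1}, \eqref{e3} and \eqref{apriori} show that $\beta=O(a)$, that $\im U=O(a^2)$ in $H^1$, and that $S'(U)=O(a^2)$ in $H^{-1}$. Thus $a'=2\ip{\im(S'(U)+\beta U),\xi}=O(a^2)$. Moreover, $\ip{\varphi,\zeta}=-\frac14$ and $\ip{\xi,\zeta}=0$ give
\[
\ip{U,\xi+2a\zeta}=\tfrac12a+2a\bigl(-\tfrac14+O(a^2)\bigr)=O(a^3).
\]
Evaluating the first term by \eqref{e3} and \eqref{e4}, we obtain
\[
A'=-2aP+O(a^4),\qquad P=\ip{\LL w,\zeta}-\ip{G,w}-a^2\ip{G,\zeta}-2\nu a^2 .
\]

The quantity $P$ is twice the symmetric bilinear form of $F$ evaluated at $(a^2,w)$ and $(1,\zeta)$. Therefore
\[
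a^2P=F(a^2,w)+a^4F(1,\zeta)-F(0,w-a^2\zeta).
\]
On the right-hand side, the first term is at most $o(a^4)$ by \eqref{below} and \eqref{apriori}. The second term equals $-\kappa a^4$. Finally, $w-a^2\zeta\in Z$, so $F(0,w-a^2\zeta)\ge0$ by Lemma \ref{coer} (iii). Hence $P\le-\kappa a^2+o(a^2)$, and for small $\delta$,
\[
A'(t)\ge\kappa a(t)^3\ge\kappa(c\delta)^3\qquad\text{for all }t\ge0 .
\]
This is impossible because $A$ is bounded. The standing wave is therefore unstable.\qed

\end{document}
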